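\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.9cm]{geometry}

\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Div}{div}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{center}
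\large\textbf{KALMAN AND GEOMETRIC CONDITIONS FOR THE BOUNDARY\\ CONTROLLABILITY OF SYSTEMS OF WAVE EQUATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract.} We characterize exact boundary controllability, in any dimension and in a given time, for wave systems with fewer controls than equations. For a constant coupling, the conditions are the Kalman rank condition, the Fattorini--Hautus test, and the requirement that every ray hit the control region at least $\kappa$ times, where $\kappa$ is the controllability index. This follows from a necessary and sufficient condition for variable couplings of order zero and one. The proof changes the regularity of each component separately by means of time-derivatives, and then computes the Gramian modulo compact operators.

\tableofcontents

\section*{Introduction}

Let $(M,g)$ be a smooth, compact, connected Riemannian manifold with non-empty boundary and outward unit normal $\nu$. We make the usual assumption that no geodesic has a contact of infinite order with $\partial M$. Let $\mathsf{P}=\Delta-X-q$, where $X=(X_{jk})$ is an $N\times N$ matrix of smooth complex vector fields and $q\in C^\infty(M,\C^{N\times N})$. Given $T>0$, $\theta\in C_c^\infty((0,T)\times\partial M,\R)$ and $B\in C^\infty(\partial M,\C^{N\times p})$, we study the control system
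\begin{equation}\label{eq_control}
\left\{\begin{array}{rcll}
\partial_t^2y-\mathsf{P}y&=&0&\text{in }(0,T)\times M,\\
(y,\partial_ty)(0)&=&0&\text{in }M,\\
y&=&\theta Bf&\text{on }(0,T)\times\partial M.
\end{array}\right.
\end{equation}
For an integer $r\geq0$, let $\cR^r$ be the set of states $(y,\partial_ty)(T)$ reached with controls $f\in H^r(\R\times\partial M,\C^p)$.

\begin{defn}[Rays and contact times]
A \emph{ray} is a unit-speed generalized geodesic $\gamma:\R\to M$ in the sense of Melrose and Sj\"ostrand \cite{MS}. On a bounded time interval, it consists of finitely many geodesic arcs and gliding arcs, with specular reflection at transversal intersections with $\partial M$ \cite[Section 24.3]{Hor}. Its \emph{contact times} are the times of transversal reflection and the times in the closure of a gliding interval. Diffractive tangencies do not count. A contact time $t$ is \emph{active} if $\theta(t,\gamma(t))\neq0$.
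\end{defn}

\begin{defn}[Fattorini--Hautus condition]
Condition (F) holds if no Dirichlet eigenfunction $\varphi\neq0$ of the formal adjoint $\mathsf{P}^*$ satisfies $\theta B^*\partial_\nu\varphi\equiv0$.
\end{defn}

Write $H_D^s=D((-\Delta)^{s/2})$ for the scale of the Dirichlet Laplacian. Our first result solves the Kalman problem for boundary controls.

\begin{thm}\label{thm_kalman}
Assume that $X=0$ and that $q=A$ and $B$ are constant. If $\operatorname{rank}[B,AB,\dots,A^{N-1}B]<N$, then \emph{(F)} fails and $\cR^r$ is not dense in $(L^2\times H^{-1})^N$. Otherwise, let $\kappa$ be the least integer such that $\operatorname{rank}[B,AB,\dots,A^{\kappa-1}B]=N$. Then
\begin{equation}\label{eq_kalman}
\cR^r\subset\sum_{k=0}^{\kappa-1}\big(H_D^{r+k}\times H_D^{r+k-1}\big)\otimes\Ran(A^kB).
\end{equation}
The codimension is finite if and only if every ray has at least $\kappa$ active contact times. Equality holds if and only if, in addition, \emph{(F)} holds.
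\end{thm}

Under the rank condition, (F) is automatic if $\theta\not\equiv0$ and no two distinct eigenvalues of $A$ differ by a difference of eigenvalues of the Dirichlet Laplacian (see Section 3.3). Suppose that $\{\theta\neq0\}=(t_0,t_1)\times\Gamma$. If $\Gamma$ satisfies the geometric control condition in time $T_0$, the condition on rays holds as soon as $t_1-t_0>\kappa T_0$. In the unit ball with $\Gamma=\partial M$, it holds exactly when $t_1-t_0>2\kappa$.

Theorem \ref{thm_kalman} is a case of a criterion for variable coefficients. Fix integer weights $s_1,\dots,s_N\geq0$ such that
\begin{equation}\label{eq_weights}
X_{jk}=0\ \text{ if }s_j>s_k,\qquad q_{jk}=0\ \text{ if }s_j>s_k+1,\qquad\text{the $j$-th row of $B$ is zero if }s_j>0.
\end{equation}
One may always take all weights equal to zero. Positive weights record the derivatives gained by the components that are controlled indirectly. Let $\cH=L^2(M)\times H^{-1}(M)$. Let $e^{t\cA}$ be the group on $\cH^N$ defined by $\partial_t^2y=\mathsf{P}y$ with the homogeneous Dirichlet condition. The state space is
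\[\cY^r=\big\{Y\in\cH^N:\ t\mapsto(e^{t\cA}Y)_j\text{ belongs to }C^{r+s_j}(\R,\cH)\text{ for each }j\big\}.\]
This definition encodes both regularity and compatibility conditions. Since $\cY^r$ is invariant under $e^{t\cA}$, the equality $\cR^r=\cY^r$ means that any state of $\cY^r$ can be driven to any other.

Let $X^\sharp$ be obtained from $X$ by keeping only the entries with $s_j=s_k$. Let $q^\sharp$ be obtained from $q$ by keeping only those with $s_j=s_k+1$. For $v\in T_xM$, set $a(x,v)=q^\sharp(x)-\langle X^\sharp(x),v\rangle_g\in\C^{N\times N}$.

\begin{defn}[Geometric condition]
Condition (G) holds if, for every ray $\gamma$, the only solution of
\begin{equation}\label{eq_ode}
\dot\xi(t)=\tfrac12\,a(\gamma(t),\dot\gamma(t))^*\,\xi(t)
\end{equation}
such that $B(\gamma(t))^*\xi(t)=0$ at all active contact times is $\xi=0$.
\end{defn}

\begin{thm}\label{thm_main}
Assume \eqref{eq_weights}, and let $r\geq0$ be an integer. Then $\cR^r\subset\cY^r$, and:
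\begin{enumerate}[label=(\roman*)]
\item $\cR^r$ has finite codimension in $\cY^r$ if and only if \emph{(G)} holds;
\item $\cR^r=\cY^r$ if and only if \emph{(G)} and \emph{(F)} hold.
\end{enumerate}
Under \emph{(G)}, the eigenfunctions that violate \emph{(F)} span a finite-dimensional space.
\end{thm}

For example, take $N=2$, $X=0$, $B=(1,0)^\top$ and $(s_1,s_2)=(0,1)$. Then (G) says that each ray has two active contact times $t,t'$ with $\int_t^{t'}q_{21}(\gamma(s))\dd s\neq0$. No sign or smallness condition is needed. Appendix A gives the corresponding theorem for internal controls. Systems with several propagation speeds are not treated.

For one equation, the geometric control condition is due to Bardos, Lebeau and Rauch \cite{BLR}, and its necessity in this form to Burq and G\'erard \cite{BG}. For wave systems with boundary controls, Avdonin and de Teresa \cite{AdT} obtained a Kalman criterion on an interval, following the parabolic result of \cite{ABGT}. Their proof uses the one-dimensional spectrum. See also \cite{AKM} for two equations with variable coupling on an interval. In higher dimension, Alabau-Boussouira \cite{Al03,Al13} and Alabau-Boussouira and L\'eautaud \cite{AL} gave sufficient conditions, in large time, for symmetric and cascade systems. Li and Rao \cite{LR} studied Kalman's condition in connection with approximate controllability. To our knowledge, in dimension at least two, neither a criterion for general $(A,B)$ nor the sharp control time was known.

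For internal controls, Liard and Lissy \cite{LL} proved a Kalman criterion, and Lissy and Niu \cite{LN} treated a class of systems with two speeds, where compatibility conditions also arise. On manifolds without boundary, Dehman, Le Rousseau and L\'eautaud \cite{DLL} found the sharp time for two equations. In the same setting, Cui, Laurent and Wang \cite{CLW} reduced general systems to differential equations along geodesics. The block structure \eqref{eq_weights} and the form of (G) are modelled on their work. Finally, Perrin \cite{Per} proved that boundary controllability of wave systems passes from one Sobolev level to the others, and pointed to the interest of a boundary analogue of \cite{CLW}. In his setting all components have the same regularity, which excludes the systems of Theorem \ref{thm_kalman} with $\kappa\geq2$.

\paragraph{Main ideas of the proof.} We start from the idea of \cite{Per}: on solutions, a change of regularity can be performed by time-derivatives, and this loses nothing at the boundary because $\partial_t$ is elliptic on Neumann traces. We apply a different number of time-derivatives to each component. Unlike powers of $\Delta$, these commute with variable couplings and preserve the boundary condition. The result is a system with first-order coupling, in which all components have the same regularity. We then show that its Gramian is, modulo compact operators, multiplication by a matrix-valued function on the set of rays. That matrix is the Gramian of \eqref{eq_ode} sampled at the contact times. The only propagation theorem we use is the one for the free scalar wave equation.

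\paragraph{Outline.} Section 1 contains the change of regularity. The Gramian is computed in Section 2. Theorems \ref{thm_main} and \ref{thm_kalman} are proved in Section 3.

\paragraph{Notation.} We write $\Box=\partial_t^2-\Delta$ and $\cE=H_0^1(M)\times L^2(M)$, with $\|(u^0,u^1)\|_\cE^2=\|\nabla u^0\|^2+\|u^1\|^2$. The operator $\cA_0(u^0,u^1)=(u^1,\Delta u^0)$ is skew-adjoint on $\cE$ and, for the natural norm, on $\cH$. A \emph{free wave} is a finite-energy solution of $\Box v=0$ that vanishes on $\partial M$. Hermitian products are linear in the first variable, while $\langle\cdot,\cdot\rangle_g$ is extended bilinearly.

\medskip\noindent\textit{Keywords:} coupled wave equations, boundary control, Kalman condition, geometric control condition.\\
\textit{MSC2020:} 93B05, 93B07, 35L53, 35A27.

\section{Changing the regularity of each component}

\subsection{Solutions of the wave equations}

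Let $L=L^0\partial_t+L^1+L^2$, where $L^0,L^2$ are matrices of functions and $L^1$ is a matrix of vector fields, all smooth and independent of $t$. Consider $\Box z+Lz=F$ with $z=h$ on the boundary. We use three standard facts. They are proved in \cite{LLT} for $L=0$, and follow in general from Duhamel's formula and Gronwall's lemma.
\begin{enumerate}[label=(W\arabic*)]
\item The solution $(z,\partial_tz)\in C([0,T],\cH^N)$ depends continuously on the data in $\cH^N$, on $F\in L^1(0,T;H^{-1})$ and on $h\in L^2((0,T)\times\partial M)$. It is smooth if the data and $F$ vanish and $h\in C_c^\infty((0,T)\times\partial M)$.
\item If $h=0$, then $(z,\partial_tz)\in C([0,T],\cE^N)$ and $\partial_\nu z\in L^2((0,T)\times\partial M)$ depend continuously on the data in $\cE^N$ and on $F\in L^1(0,T;L^2)$. The constants are uniform for bounded $T$.
\item If $h=0$ and $F=0$, then $\partial_\nu z\in H^1((0,T)\times\partial M)$ depends continuously on the data in $((H^2\cap H_0^1)\times H_0^1)^N$. This is (W2) applied to $\partial_tz$ and to $Zz$, for vector fields $Z$ tangent to $\partial M$.
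\end{enumerate}

\subsection{The shift operator}

Write $\cA=\cA_0-\cL$, where $\cL(y^0,y^1)=(0,Xy^0+qy^0)$ is bounded on $\cH^N$. Fix a large $\sigma>0$ and set $d_j=r+s_j$. The next lemma is a componentwise version of the shift operator of \cite{Per}.

\begin{lem}\label{lem_shift}
The map
\[\cS:\cY^r\to\cH^N,\qquad(\cS Y)_j=(\sigma+\partial_t)^{d_j}(e^{t\cA}Y)_j\big|_{t=0},\]
is bijective. With the norm $\|\cS Y\|$, the space $\cY^r$ is a Hilbert space continuously embedded in $\cH^N$. The group $e^{t\cA}$ is strongly continuous on $\cY^r$, and $D(\cA^\infty)$ is dense in $\cY^r$.
\end{lem}

\begin{proof}
Define $\cY_l$ and $\cS_l$ in the same way, with $\min(d_j,l)$ in place of $d_j$. Thus $\cS_0$ is the identity of $\cH^N$. Assume that $\cS_{l-1}:\cY_{l-1}\to\cH^N$ is bijective, with inverse bounded on $\cH^N$.

Split vectors as $Z=(Z',Z'')$, where $Z''$ collects the components with $d_j\geq l$. Let $\cA''$ be the corresponding diagonal block of $\cA$, and let $\cL'$ be the block of $\cL$ acting from the first group to the second. By \eqref{eq_weights}, the only non-zero entries of $\cL'$ are the maps $(y_k^0,y_k^1)\mapsto(0,q_{jk}y_k^0)$ with $d_j=l$ and $d_k=l-1$.

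For $Y\in\cY_{l-1}$, set $Z(t)=\cS_{l-1}e^{t\cA}Y$. Applying $(\sigma+\partial_t)^{l-1}$ to the equations of the second group shows that $Z''$ is a mild solution of
\[\partial_tZ''=\cA''Z''-\cL'Z'.\]
The first entry of each $Z_k(t)$ is of class $C^1$ with values in $H^{-1}$, because its derivative is the second entry. Hence the source $\cL'Z'$ is of class $C^1$. It follows that $Z''$ is of class $C^1$ if and only if $Z''(0)\in D(\cA'')$; see \cite[Section 4.2]{Paz}. So this condition characterizes $Y\in\cY_l$, and $\cS_l$ is $\cS_{l-1}$ followed by
\begin{equation}\label{eq_step}
(Z',Z'')\longmapsto\big(Z',\,(\sigma+\cA'')Z''-\cL'Z'\big).
\end{equation}
As $\cA''$ is a bounded perturbation of a skew-adjoint operator and $\sigma$ is large, \eqref{eq_step} is a bijection from $\{Z''\in D(\cA'')\}$ onto $\cH^N$, with bounded inverse. This completes the induction.

Each $e^{t\cA}$ preserves $\cY^r$, and is bounded there by the closed graph theorem. Strong continuity follows from the definition of $\cY^r$. Mollifying $t\mapsto e^{t\cA}Y$ gives the density.
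\end{proof}

\subsection{Reduction to a first-order coupling}

For $h\in L^2((0,T)\times\partial M,\C^N)$, let $Kh$ be the final state of \eqref{eq_control} with boundary value $h$. Let $K^\sharp h\in\cH^N$ be the final state for
\begin{equation}\label{eq_principal}
\Box z+X^\sharp z+q^\sharp\partial_tz=0,
\end{equation}
with zero initial data and boundary value $h$.

\begin{lem}\label{lem_reduction}
The map $f\mapsto K(\theta Bf)$ is bounded from $H^r(\R\times\partial M,\C^p)$ to $\cY^r$. The map
\[f\longmapsto\cS K(\theta Bf)-K^\sharp(\theta B\,\partial_t^rf)\]
is compact from $H^r(\R\times\partial M,\C^p)$ to $\cH^N$.
\end{lem}

\begin{proof}
By density, it suffices to consider smooth $f$ in the unit ball of $H^r$. Set $z_j=(\sigma+\partial_t)^{d_j}y_j$. Since $\theta$ vanishes near $t=T$, we have $(z,\partial_tz)(T)=\cS K(\theta Bf)$. By the last condition in \eqref{eq_weights}, the boundary value of $z$ is $h=(\sigma+\partial_t)^r(\theta Bf)$, which is bounded in $L^2$.

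On functions vanishing near $t=0$, the inverse of $\sigma+\partial_t$ is $Jz(t)=\int_0^te^{-\sigma(t-s)}z(s)\dd s$. The equations for $z$ are
\[\Box z_j+\sum_k(X_{jk}+q_{jk})(\sigma+\partial_t)^{s_j-s_k}z_k=0.\]
By \eqref{eq_weights}, they read
\[\Box z+X^\sharp z+q^\sharp\partial_tz=F,\]
where each component of $F$ is a sum of terms $cJ^lz_k$, with $c$ smooth and $l\geq0$, and of terms $-X_{jk}J^lz_k$, with $l\geq1$. In particular, $\|F(t)\|_{H^{-1}}\leq C\sup_{s\leq t}\|z(s)\|_{L^2}$. By (W1) and Gronwall's lemma, $(z,\partial_tz)$ is bounded in $C([0,T],\cH^N)$. This proves the first statement.

By Ascoli's theorem, $z$ stays in a compact subset of $C([0,T],H^{-1})$. Next, $Jz$ is bounded in $C^1([0,T],L^2)$. The equation and the identity $J\partial_t^2z=\partial_tz-\sigma J\partial_tz$ show that $\Delta Jz$ is bounded in $C([0,T],H^{-1})$. The boundary value $Jh$ is bounded in $C([0,T],L^2(\partial M))$. Harmonic extension maps $L^2(\partial M)$ to $H^{1/2}(M)$, so $Jz$ is bounded in $C([0,T],H^{1/2})$. It therefore stays in a compact subset of $C([0,T],L^2)$.

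Thus $F$ stays in a compact subset of $C([0,T],H^{-1})$. By (W1), $(z,\partial_tz)(T)-K^\sharp h$ stays in a compact subset of $\cH^N$. Finally, $f\mapsto h-\theta B\partial_t^rf$ is compact from $H^r$ to $L^2$.
\end{proof}

\subsection{Ellipticity of the time-derivative and duality}

For $U\in\cE^N$, let $u$ be the Dirichlet solution, with initial data $U$, of the formal adjoint of \eqref{eq_principal}:
\begin{equation}\label{eq_adjoint}
\Box u+(X^\sharp)^*u-(q^\sharp)^*\partial_tu=0.
\end{equation}
By (W2), a bounded non-negative operator $\mathbf{G}$ on $\cE^N$ is defined by
\[\langle\mathbf{G}U,U\rangle=\|\theta B^*\partial_\nu u\|_{L^2(\R\times\partial M)}^2.\]
We need the following form of Perrin's ellipticity estimate \cite{Per}. We include a proof, since \eqref{eq_adjoint} contains a first-order time-derivative.

\begin{lem}\label{lem_elliptic}
Let $U_k\rightharpoonup0$ in $\cE^N$, and set $h_k=\theta B^*\partial_\nu u_k$. Then $\partial_t^rh_k\to0$ in $H^{-r}(\R\times\partial M)$ if and only if $h_k\to0$ in $L^2$.
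\end{lem}

\begin{proof}
Only the direct implication, for $r\geq1$, needs a proof. Applying the resolvent of the generator of \eqref{eq_adjoint} to $U_k$, we write $u_k=(\sigma+\partial_t)\tilde u_k$. Here $\tilde u_k$ solves \eqref{eq_adjoint}, with data tending weakly to zero in $((H^2\cap H_0^1)\times H_0^1)^N$. By (W3), $\partial_\nu\tilde u_k$ is bounded in $H^1((0,T)\times\partial M)$ and tends to zero in $L^2$. Hence $\tilde h_k=\theta B^*\partial_\nu\tilde u_k$ is bounded in $H^1$, and $h_k-\partial_t\tilde h_k\to0$ in $L^2$. Take the Fourier transform in $t$ and expand in eigenfunctions on $\partial M$. H\"older's inequality gives
\[\|\partial_t\tilde h_k\|_{L^2}\leq\|\tilde h_k\|_{H^1}^{r/(r+1)}\,\|\partial_t^{r+1}\tilde h_k\|_{H^{-r}}^{1/(r+1)}\longrightarrow0.\qedhere\]
\end{proof}

\begin{prop}\label{prop_duality}
The space $\cR^r$ has finite codimension in $\cY^r$ if and only if $0$ is not in the essential spectrum of $\mathbf{G}$. In that case $\cR^r$ is closed.
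\end{prop}

\begin{proof}
A bounded operator between Hilbert spaces has a range of finite codimension if and only if its adjoint maps no normalized weakly null sequence to a null sequence. The range is then closed, and the property is stable under compact perturbations. By Lemmas \ref{lem_shift} and \ref{lem_reduction}, it is enough to consider $f\mapsto K^\sharp(\theta B\partial_t^rf)$.

If $(z^0,z^1)=K^\sharp h$, Green's formula gives
\[\langle z^1+q^\sharp z^0,u(T)\rangle-\langle z^0,\partial_tu(T)\rangle=-\langle h,\partial_\nu u\rangle_{L^2((0,T)\times\partial M)}.\]
The left-hand side identifies the space $\cE^N$ of data $U$ with the dual of $\cH^N$. The adjoint of our operator is thus $U\mapsto(-1)^{r+1}\partial_t^r(\theta B^*\partial_\nu u)\in H^{-r}$. Lemma \ref{lem_elliptic} and Weyl's criterion give the result.
\end{proof}

\section{The symbol of the Gramian}

\subsection{Defect measures and statement of the formula}

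Let $\cG$ be the set of rays. Through $\gamma\mapsto(\gamma(0),\dot\gamma(0))$, it is the unit sphere bundle of $M$, with vectors over $\partial M$ identified with their reflections. This makes $\cG$ a compact metrizable space on which time translation is a continuous flow \cite[Section 24.3]{Hor}. By dominated convergence, $\gamma\mapsto\int_Ic(t,\gamma,\dot\gamma)\dd t$ is continuous on $\cG$ for every continuous $c$ and every bounded interval $I$.

In the sense of distributions, the covariant acceleration of a ray is
\begin{equation}\label{eq_acceleration}
D_t\dot\gamma=-\nu(\gamma)\,m_\gamma,
\end{equation}
where $m_\gamma$ is a non-negative measure on $\R$. It has an atom of mass $2\langle\dot\gamma(t^-),\nu\rangle_g$ at each transversal reflection. On gliding intervals it has the density $\langle\nabla_{\dot\gamma}\nu,\dot\gamma\rangle_g$, whose zeros are isolated. The support of $m_\gamma$ is therefore the set of contact times.

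Embed $M$ in a closed manifold $\widetilde M$ of the same dimension, and extend free waves by zero. We use the following theorem of Lebeau \cite{Leb} and Burq and G\'erard \cite{BG}; see also \cite{GL,BL}. It states that the $H^1$ defect measure is carried by the characteristic set and is invariant under the generalized flow.

\begin{thm}\label{thm_measure}
Let $v_k$ be free scalar waves with data $V_k\rightharpoonup0$ in $\cE$. After extraction of a subsequence, there is a finite non-negative measure $\mu$ on $\widehat\cG=\cG\times\{-1,1\}$ such that
\begin{equation}\label{eq_measure}
\langle Qv_k,v_k\rangle\longrightarrow\frac12\int_{\widehat\cG}\int_\R\sigma_Q\big(t,\gamma(t),\tau,-\tau\dot\gamma(t)^\flat\big)\dd t\dd\mu(\gamma,\tau)
\end{equation}
for every classical pseudo-differential operator $Q$ of order two on $\R\times\widetilde M$, with compactly supported kernel and principal symbol $\sigma_Q$.
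\end{thm}

To avoid repeated extractions, we use Calkin's construction \cite{Cal}. Let $\Lim$ denote the limit along a fixed free ultrafilter on $\mathbb{N}$. Equip the weakly null sequences $V=(V_k)$ of $\cE$ with the form $\Lim\langle V_k,W_k\rangle$. Quotient and completion give a Hilbert space $\mathfrak{H}$. A bounded operator $\mathbf{T}$ on $\cE^N$ acts termwise on $\mathfrak{H}^N$, and we call this operator $[\mathbf{T}]$. The map $\mathbf{T}\mapsto[\mathbf{T}]$ is a contractive $*$-homomorphism which vanishes on compact operators.

Countably many ultrafilter limits can be realized along a single subsequence. By separability of the space of symbols, \eqref{eq_measure} therefore holds with $\Lim$, for a unique measure $\mu_V$. Its mass is $\|V\|_{\mathfrak{H}}^2$. Polarization gives measures $\mu_{V,W}$. For $b\in C(\widehat\cG)$, define a bounded operator $\Op(b)$ on $\mathfrak{H}$ by
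\[\langle\Op(b)V,W\rangle=\int b\dd\mu_{V,W}.\]
Then $\Op(1)=\mathrm{Id}$, $\Op(\bar b)=\Op(b)^*$ and $\|\Op(b)\|\leq2\sup|b|$. We extend $\Op$ entrywise to matrices.

For vector fields $Z_i=\alpha_i\partial_t+Y_i$ with $Y_i$ spatial, and a bounded interval $I$, formula \eqref{eq_measure} gives
\begin{equation}\label{eq_rule}
\Lim\int_I\int_MZ_1v_k\,\overline{Z_2w_k}=\frac12\int_{\widehat\cG}\int_I\big(\alpha_1-\langle Y_1,\dot\gamma\rangle_g\big)\overline{\big(\alpha_2-\langle Y_2,\dot\gamma\rangle_g\big)}\dd t\dd\mu_{V,W}.
\end{equation}
The sharp cut-off in time is allowed because the energies are uniformly bounded.

\begin{defn}
A bounded operator $\mathbf{T}$ on $\cE^N$ has \emph{symbol} $b\in C(\cG,\C^{N\times N})$ if $[\mathbf{T}]=\Op(b)$.
\end{defn}

Let $\Xi_\gamma(t)$ be the fundamental matrix of \eqref{eq_ode}, with $\Xi_\gamma(0)=\mathrm{Id}$. The rest of this section proves the following formula.

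\begin{prop}\label{prop_symbol}
The operator $\mathbf{G}$ has the symbol
\[G_\theta(\gamma)=\int\theta(t,\gamma(t))^2\,\Xi_\gamma(t)^*B(\gamma(t))B(\gamma(t))^*\,\Xi_\gamma(t)\dd m_\gamma(t).\]
In particular, $G_\theta$ is continuous on $\cG$.
\end{prop}

\subsection{Products and positivity}

\begin{lem}\label{lem_product}
One has $\Op(c)\Op(b)=\Op(cb)$ for all $b,c\in C(\widehat\cG)$.
\end{lem}

\begin{proof}
Call an operator \emph{admissible} if it is a finite sum of classical operators of order zero, with compactly supported kernels, of two kinds: pseudo-differential operators in the interior of $\R\times M$, and tangential operators in boundary normal charts. The principal symbol of an admissible $Q$ is invariant under reflection at the boundary. Evaluated as in \eqref{eq_measure}, it gives a continuous function $b_Q(t,\gamma,\tau)$.

The functions $b_Q(0,\cdot)$ are dense in $C(\widehat\cG)$. Indeed, a continuous function is approximated near the boundary by tangential symbols, and the remainder is approximated by interior symbols.

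If $Q,Q'$ are admissible and $\psi\in C_c^\infty(\R,\R)$, then
\begin{equation}\label{eq_admissible}
\Lim\langle\psi Q\partial_tv_k,\psi Q'\partial_tw_k\rangle=\frac12\iint\psi^2\,b_Q\,\overline{b_{Q'}}\dd t\dd\mu_{V,W}.
\end{equation}
The same holds with $Q$ replaced by the identity. To check this for a tangential $Q$, take an operator $\chi$ of order zero whose symbol is one near the characteristic set and zero near $\{\tau=0,\ \xi'=0\}$, where $\xi'$ is the tangential frequency. By \eqref{eq_measure}, $(1-\chi)\partial_tv_k$ is negligible in $L^2$ over the chart. Moreover, $Q\chi$ is an ordinary pseudo-differential operator \cite[Theorem 18.1.35]{Hor}, so \eqref{eq_measure} applies.

Fix an admissible $Q$. If $v$ is a free wave, then $Qv$ lies in $H^1(\R\times M)$, has compact support and vanishes on the boundary. Also, $\Box Qv=[\Box,Q]v$ is bounded in $L^2$ by the energy norm of $v$. By uniqueness and (W2), the map $\mathbf{Q}$ sending the data of $v$ to the Cauchy data of $Qv$ at $t=0$ is bounded on $\cE$. For $|t|\leq\delta$, the function $Qv$ differs from the free wave with these Cauchy data by $O(\delta^{1/2})$ in energy norm.

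Now take $\psi$ supported in $[-\delta,\delta]$ with $\int\psi^2=1$. Since $[\partial_t,Q]v_k\to0$ in $L^2$, two applications of \eqref{eq_admissible} give
\[\iint\psi^2\,b_Q\overline{b_{Q'}}\dd t\dd\mu_{V,W}=\iint\psi^2\,\overline{b_{Q'}}\dd t\dd\mu_{[\mathbf{Q}]V,W}+O(\delta^{1/2}).\]
Here we used that $\Lim\|\psi Q'\partial_tw_k\|$ is bounded independently of $\delta$, again by \eqref{eq_admissible}. Let $\delta\to0$ and use the density of the functions $b_{Q'}(0,\cdot)$. We obtain
\[\Op\big(c\,b_Q(0,\cdot)\big)=\Op(c)[\mathbf{Q}],\qquad c\in C(\widehat\cG).\]
The choice $c=1$ gives $[\mathbf{Q}]=\Op(b_Q(0,\cdot))$. The lemma follows by density.
\end{proof}

Symbols thus respect sums, products and adjoints. They also pass to the limit when the operators converge in norm and the symbols converge uniformly.

\begin{lem}\label{lem_positive}
Let $\mathbf{T}\geq0$ have a Hermitian symbol $b$. Then $0$ is outside the essential spectrum of $\mathbf{T}$ if and only if $b(\gamma)$ is positive definite for every ray $\gamma$.
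\end{lem}

\begin{proof}
If $b$ is positive definite, then $b\geq c>0$ by compactness. Hence $[\mathbf{T}]-c=\Op((b-c)^{1/2})^2\geq0$, and no normalized weakly null sequence satisfies $\mathbf{T}U_k\to0$.

Conversely, if $0$ is outside the essential spectrum, then $[\mathbf{T}]\geq c$ for some $c>0$. Let $\gamma$ be a ray with $\gamma(0)\notin\partial M$. Gaussian beams \cite{Ral} along a short interior arc of $\gamma$ provide a normalized weakly null sequence $V$ such that $\mu_V$ is carried by $\{\gamma\}\times\{-1,1\}$. Testing on $V\otimes\xi$, for $\xi\in\C^N$, gives $b(\gamma)\geq c$. Such rays are dense in $\cG$, and $b$ is continuous.
\end{proof}

\subsection{The evolution and the Neumann trace}

\begin{lem}\label{lem_evolution}
Let $L$ be as in Section 1.1, and let $e^{t\cA_L}$ be the group on $\cE^N$ associated with $\Box+L$. Then $\mathbf{R}(t)=e^{-t\cA_0}e^{t\cA_L}$ is locally Lipschitz in operator norm. It has the symbol $R_\gamma(t)$ given by
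\[\dot R_\gamma=-\tfrac12\big(L^0(\gamma)-\langle L^1(\gamma),\dot\gamma\rangle_g\big)R_\gamma,\qquad R_\gamma(0)=\mathrm{Id}.\]
\end{lem}

\begin{proof}
The operators $\mathbf{L}(t)=e^{-t\cA_0}(\cA_L-\cA_0)e^{t\cA_0}$ are uniformly bounded, and $\dot{\mathbf{R}}=\mathbf{L}\mathbf{R}$ in the strong sense. This gives the Lipschitz bound and, in operator norm,
\[\mathbf{R}(t+\delta)=\Big(\mathrm{Id}+\int_t^{t+\delta}\mathbf{L}(s)\dd s\Big)\mathbf{R}(t)+O(\delta^2).\]
So $\mathbf{R}(t)$ is the norm limit of the ordered products of the factors $\mathrm{Id}+\int_I\mathbf{L}$, where $I$ runs through a partition of $[0,t]$ whose mesh tends to zero.

In terms of free waves, the sesquilinear form of $\int_I\mathbf{L}$ is $-\int_I\langle Lv,\partial_tw\rangle_{L^2(M)}\dd t$. The term $L^2$ contributes nothing on weakly null sequences. By \eqref{eq_rule}, the operator $\int_I\mathbf{L}$ has the symbol $-\frac12\int_I(L^0-\langle L^1,\dot\gamma\rangle_g)\dd t$. The ordered products of the corresponding symbols converge to $R_\gamma(t)$, uniformly in $\gamma$. Lemma \ref{lem_product} concludes the proof.
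\end{proof}

\begin{lem}\label{lem_trace}
For $c\in C_c^\infty(\R\times\partial M)$, the function $\gamma\mapsto\int c(t,\gamma(t))\dd m_\gamma(t)$ is continuous on $\cG$. For free scalar waves with weakly null data,
\[\Lim\int_{\R\times\partial M}c\,\partial_\nu v_k\,\overline{\partial_\nu w_k}=\int_{\widehat\cG}\int_\R c(t,\gamma(t))\dd m_\gamma(t)\dd\mu_{V,W}.\]
In particular, $m_\gamma([0,T])$ is bounded uniformly in $\gamma$.
\end{lem}

\begin{proof}
We may assume that $c$ is real and $V=W$. Let $Z(t,x)$ be a smooth real spatial vector field, compactly supported in time and equal to $c\nu$ on the boundary. Multiplying $\Box v=0$ by $Z\bar v$ gives Rellich's identity
\[\int_{\R\times\partial M}c|\partial_\nu v|^2=\int_{\R\times M}\Big(2\Re\langle\nabla_{\nabla v}Z,\nabla\bar v\rangle_g-2\Re\big(\partial_tv\,\langle\partial_tZ,\nabla\bar v\rangle_g\big)+(\Div Z)\big(|\partial_tv|^2-|\nabla v|^2\big)\Big).\]
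By \eqref{eq_rule}, the limit of the right-hand side is the $\mu_V$-integral of the continuous function
\[\gamma\longmapsto\int_\R\langle\nabla_{\dot\gamma}Z+\partial_tZ,\dot\gamma\rangle_g\dd t=\int_\R\big\langle D_t\big(Z(t,\gamma(t))\big),\dot\gamma\big\rangle_g\dd t.\]
By \eqref{eq_acceleration} and an integration by parts, this function equals $\int c\dd m_\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_symbol}]
For equation \eqref{eq_adjoint}, one has $L^0-\langle L^1,v\rangle_g=-a(x,v)^*$. By Lemma \ref{lem_evolution}, the corresponding operator $\mathbf{R}(t)$ has the symbol $\Xi_\gamma(t)$.

Take a smooth partition of unity on $[0,T]$, made of $O(1/\delta)$ functions $\phi_i\geq0$ supported in intervals $I_i=[t_i-\delta,t_i+\delta]$. Let $v_i$ be the free wave with the same Cauchy data as $u$ at time $t_i$. Its data at time zero are $\mathbf{R}(t_i)U$. The norm of $\Box(u-v_i)$ in $L^1(I_i,L^2)$ is $O(\delta)\|U\|$. By (W2),
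\[\sum_i\|\partial_\nu(u-v_i)\|_{L^2(I_i\times\partial M)}^2\leq C\delta\|U\|^2.\]
Let $\mathbf{G}_i$ be the operator whose quadratic form on the data of a free wave $v$ is $\int\phi_i\theta^2|B^*\partial_\nu v|^2$. The last estimate gives, in operator norm,
\[\mathbf{G}=\sum_i\mathbf{R}(t_i)^*\mathbf{G}_i\mathbf{R}(t_i)+O(\delta^{1/2}).\]
By Lemmas \ref{lem_product} and \ref{lem_trace}, the sum has the symbol
\[\sum_i\int\phi_i\theta^2\,\Xi_\gamma(t_i)^*BB^*\,\Xi_\gamma(t_i)\dd m_\gamma.\]
The matrices $\Xi_\gamma$ are uniformly Lipschitz on bounded intervals, and $m_\gamma([0,T])$ is bounded. So this symbol converges uniformly to $G_\theta$ as $\delta\to0$.
\end{proof}

\section{Characterization of controllability}

\subsection{The geometric condition}

The inclusion $\cR^r\subset\cY^r$ is part of Lemma \ref{lem_reduction}. For a solution $\xi$ of \eqref{eq_ode},
\[\langle G_\theta(\gamma)\xi(0),\xi(0)\rangle=\int\big|\theta(t,\gamma(t))B(\gamma(t))^*\xi(t)\big|^2\dd m_\gamma(t).\]
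The integrand is continuous on the support of $m_\gamma$, which is the set of contact times. Hence (G) holds if and only if $G_\theta(\gamma)$ is positive definite for every $\gamma$. Theorem \ref{thm_main}(i) now follows from Propositions \ref{prop_duality} and \ref{prop_symbol} and Lemma \ref{lem_positive}.

\subsection{The Fattorini--Hautus condition}

Let $\varphi\neq0$ be a Dirichlet eigenfunction, and choose $\lambda\in\C$ with $\mathsf{P}^*\varphi=\bar\lambda^2\varphi$. Define
\begin{equation}\label{eq_form}
\ell(y^0,y^1)=\langle y^1,\varphi\rangle+\lambda\langle y^0,\varphi\rangle.
\end{equation}
This linear form is continuous on $\cH^N$ and is non-zero on $\cY^r$. Green's formula gives
\begin{equation}\label{eq_moment}
\ell(Kh)=-\int_0^Te^{\lambda(T-t)}\langle h(t),\partial_\nu\varphi\rangle_{L^2(\partial M)}\dd t.
\end{equation}
If $\varphi$ violates (F), then $\ell$ annihilates $\cR^r$. Thus (F) is necessary, even for the density of $\cR^r$ in $\cH^N$. Linearly independent eigenfunctions give linearly independent forms, so the last statement of Theorem \ref{thm_main} follows from (i).

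Assume now (G) and (F). We use the compactness-uniqueness argument of \cite{BLR}, with two cut-offs as in \cite{Per}. Let $O=\{\theta\neq0\}$ and
\[\cN=\big\{\ell\in(\cY^r)':\ \ell(K(Bf))=0\text{ for all }f\in C_c^\infty(O,\C^p)\big\}.\]
The space $\cR^r$ is closed, and its annihilator is contained in $\cN$. It suffices to prove that $\cN=\{0\}$.

The function $\theta$ is a uniform limit of functions $\theta'\in C_c^\infty(O)$, and then $G_{\theta'}\to G_\theta$ uniformly on $\cG$. We may therefore fix such a $\theta'$ which satisfies (G). By (i), the annihilator $\cN'$ of the states reached with $\theta'$ is finite-dimensional. It contains $\cN$.

For $h\in C_c^\infty((0,T)\times\partial M)$, one has $Kh\in D(\cA^\infty)$ and
\[\cA Kh=K\partial_th,\qquad e^{t\cA}Kh=K\big(h(\cdot+t)\big)\quad\text{for small }|t|.\]
Let $\ell\in\cN$. Small time translates of the support of $\theta'$ lie in $O$, so $\ell\circ e^{t\cA}\in\cN'$ for small $|t|$. As $t\to0$, the forms $(\ell\circ e^{t\cA}-\ell)/t$ converge pointwise to $\ell\circ\cA$ on the dense subspace $D(\cA^\infty)$. Since $\cN'$ is finite-dimensional, they converge in $\cN'$ to some $\ell'$. The identity $\cA Kh=K\partial_th$ shows that $\ell'\in\cN$.

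Thus $\ell\mapsto\ell'$ is an endomorphism of $\cN$. If $\cN\neq\{0\}$, it has an eigenvector $\ell$, with $\ell\circ\cA=\lambda\ell$ on $D(\cA^\infty)$. Let $d=\max_jd_j$. Then $\ell=(\sigma+\lambda)^d\,\ell\circ(\sigma+\cA)^{-d}$, and $(\sigma+\cA)^{-d}$ maps $\cH^N$ continuously into $\cY^r$. Hence $\ell$ is continuous on $\cH^N$, and
\[\ell(y^0,y^1)=\langle y^1,\varphi\rangle+\langle y^0,\psi\rangle\quad\text{with }\varphi\in H_0^1,\ \psi\in L^2.\]
The relation $\ell\circ\cA=\lambda\ell$ gives $\psi=\bar\lambda\varphi$ and $\mathsf{P}^*\varphi=\bar\lambda^2\varphi$. So $\ell$ has the form \eqref{eq_form}, with $\varphi\neq0$. By \eqref{eq_moment}, $B^*\partial_\nu\varphi=0$ on $O$, which contradicts (F). Theorem \ref{thm_main} is proved. \qed

\subsection{Constant couplings}

We prove Theorem \ref{thm_kalman}. If the rank condition fails, Hautus' lemma gives an eigenvector $\xi$ of $A^*$ with $B^*\xi=0$. The product of $\xi$ with a scalar Dirichlet eigenfunction violates (F). By Section 3.2, $\cR^r$ is not dense.

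Assume the rank condition. Let $V_k=\Ran[B,AB,\dots,A^kB]$ and $V_{-1}=\{0\}$. Choose complements $V_k=V_{k-1}\oplus E_k$ for $0\leq k\leq\kappa-1$; each $E_k$ is non-zero. Work in a basis adapted to $\C^N=\bigoplus E_k$, and give the weight $k$ to the basis vectors in $E_k$. This change of basis does not affect (F). Since $AV_k\subset V_{k+1}$ and $\Ran B=E_0$, condition \eqref{eq_weights} holds. Moreover, $a=A^\sharp$ maps $E_k$ onto $E_{k+1}$, where $E_\kappa=\{0\}$. Hence
\begin{equation}\label{eq_ranges}
\Ran(a^kB)=E_k\quad(0\leq k\leq\kappa-1),\qquad a^\kappa=0.
\end{equation}

\paragraph{The state space.} Set $\cH_k=H_D^k\times H_D^{k-1}$. Since $A$ is constant and satisfies \eqref{eq_weights}, the operator $\cA''$ in \eqref{eq_step} is a bounded perturbation of $\cA_0$ on $\prod_{d_j\geq l}\cH_{d_j-l}$. Also, $\cL'$ takes values in the components with $d_j=l$. For large $\sigma$, the map \eqref{eq_step} is therefore a bijection from $\prod_j\cH_{(d_j-l+1)_+}$ onto $\prod_j\cH_{(d_j-l)_+}$. Composing these maps gives $\cY^r=\cS^{-1}\cH^N=\prod_j\cH_{d_j}$. This is the right-hand side of \eqref{eq_kalman}.

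\paragraph{The condition on rays.} For a solution of \eqref{eq_ode},
\[B^*\xi(t)=\sum_{k=0}^{\kappa-1}\frac{t^k}{2^kk!}\,(a^kB)^*\xi(0).\]
If this polynomial vanishes at $\kappa$ distinct times, all its coefficients vanish. Then $\xi(0)=0$ by \eqref{eq_ranges}.

Conversely, take $\xi(0)\neq0$ orthogonal to $V_{\kappa-2}$. Then $B^*\xi(t)=t^{\kappa-1}\beta$ with $\beta\neq0$. Derivatives of solutions of \eqref{eq_ode} are solutions. So, for every scalar polynomial $\rho$ of degree at most $\kappa-1$, some solution satisfies $B^*\xi(t)=\rho(t)\beta$. If a ray has fewer than $\kappa$ active contact times, we can choose $\rho\neq0$ vanishing at all of them, and (G) fails.

Thus (G) holds if and only if every ray has at least $\kappa$ active contact times. Theorem \ref{thm_kalman} follows from Theorem \ref{thm_main}. \qed

\medskip
It remains to justify the sufficient condition for (F) given in the introduction. Let $(-\Delta+A^*)\varphi=\lambda\varphi$. Expand $\varphi=\sum e_i\xi_i$ in a scalar Dirichlet eigenbasis with eigenvalues $\lambda_i$. Then $A^*\xi_i=(\lambda-\lambda_i)\xi_i$. Under the non-resonance assumption, only one value of $\lambda_i$ occurs. So $\varphi$ takes its values in one eigenspace of $A^*$, on which $B^*$ is injective. If $\theta B^*\partial_\nu\varphi=0$, each component of $\varphi$ is a scalar eigenfunction with zero Cauchy data on an open part of $\partial M$. Unique continuation gives $\varphi=0$.

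\appendix

\section{The case of internal controls}

The same method extends the criteria of \cite{DLL,CLW}, for the operators considered here, to manifolds with boundary. Take $\theta\in C_c^\infty((0,T)\times M,\R)$, whose support may meet the boundary, and $B\in C^\infty(M,\C^{N\times p})$. Assume \eqref{eq_weights}. Let $\cR$ be the set of final states of
\[\partial_t^2y-\mathsf{P}y=\theta Bf,\qquad y|_{\partial M}=0,\qquad(y,\partial_ty)(0)=0,\]
for $f\in L^2((0,T)\times M,\C^p)$. Let $\cY$ be the space of $Y\in\cE^N$ such that $(e^{t\cA}Y)_j\in C^{s_j}(\R,\cE)$ for each $j$.

\begin{thm}
One has $\cR\subset\cY$. The codimension is finite if and only if, for every ray $\gamma$, the only solution of \eqref{eq_ode} with $\theta(t,\gamma(t))B(\gamma(t))^*\xi(t)\equiv0$ is $\xi=0$. Equality holds if and only if, in addition, no Dirichlet eigenfunction $\varphi\neq0$ of $\mathsf{P}^*$ satisfies $\theta B^*\varphi\equiv0$.
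\end{thm}

\begin{proof}
The proof of Lemma \ref{lem_shift} applies with $\cE$ in place of $\cH$ and $d_j=s_j$. It gives an isomorphism $\cS:\cY\to\cE^N$. The functions $z_j=(\sigma+\partial_t)^{s_j}y_j$ solve
\[\Box z+X^\sharp z+q^\sharp\partial_tz=\theta Bf+F,\]
with $F$ as in Lemma \ref{lem_reduction}. For $f$ bounded in $L^2$, (W2) and Gronwall's lemma bound $(z,\partial_tz)$ in $C([0,T],\cE^N)$. Elliptic regularity then bounds $Jz$ in $C([0,T],H^2)\cap C^1([0,T],H^1)$. So $F$ stays in a compact subset of $C([0,T],L^2)$.

Let $L=X^\sharp+q^\sharp\partial_t$, and use the notation of Lemma \ref{lem_evolution}. We have shown that $\cR\subset\cY$ and that, modulo a compact operator,
\[e^{-T\cA_L}\cS(y,\partial_ty)(T)=\mathbf{K}f:=\int_0^T\mathbf{R}(t)^{-1}e^{-t\cA_0}\big(0,\theta Bf(t)\big)\dd t.\]
The operator $\mathbf{R}(t)^{-1}$ is Lipschitz in $t$ and has the symbol $R_\gamma(t)^{-1}=\Xi_\gamma(t)^*$. By \eqref{eq_rule}, the quadratic form $\int_I\|\theta B^*\partial_tv\|^2\dd t$ on free waves defines an operator with symbol $\frac12\int_I\theta^2BB^*\dd t$. Freezing $\mathbf{R}(t)^{-1}$ on small intervals $I$, we find that $\mathbf{K}\mathbf{K}^*$ has the symbol
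\[\frac12\int_0^T\theta(t,\gamma(t))^2\,\Xi_\gamma(t)^*B(\gamma(t))B(\gamma(t))^*\,\Xi_\gamma(t)\dd t.\]
Lemma \ref{lem_positive} gives the statement on the codimension.

For the last statement, let $Kh$ now denote the final state for the source $h$. The identities $\cA Kh=K\partial_th$ and $e^{t\cA}Kh=K(h(\cdot+t))$ still hold, so the argument of Section 3.2 applies. It uses $d=1+\max_js_j$, and \eqref{eq_moment} is replaced by $\ell(Kh)=\int_0^Te^{\lambda(T-t)}\langle h(t),\varphi\rangle_{L^2(M)}\dd t$.
\end{proof}

\end{document}
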